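# The rate of convergence of $p$-harmonic functions to functions of least gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of uniform convergence of $p$-harmonic functions to the function of least gradient as $p\to1$. On a smooth domain with positive mean curvature, in any dimension, the error for $C^{1,1}$ boundary data is $O(\sqrt{p-1})$, and this order is attained by analytic data in the disc. On a ball, the worst error for data with a concave modulus of continuity $\omega$ is $\omega(\sqrt{p-1})$, up to a logarithmic factor. For a bounded measurable Riemannian metric and a Lipschitz limit, the error is $O\big(\sqrt{(p-1)|\log(p-1)|}\big)$, and the logarithm cannot be removed even for Hölder continuous metrics.

**Contents.** 1. Introduction. 2. Preliminaries. 3. A De Giorgi iteration for two functions. 4. The Euclidean least gradient problem. 5. Optimality of the rates.

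## 1. Introduction

The aim of this paper is to measure how far a $p$-harmonic function is from a function of least gradient when $p$ is close to one. Given a bounded domain $\Omega\subset\mathbb R^N$ and $f\in C(\partial\Omega)$, the least gradient problem reads

$$\min\Big\{\int_\Omega|Du| \;:\; u\in BV(\Omega),\ u|_{\partial\Omega}=f\Big\}.\tag{1.1}$$

Sternberg, Williams and Ziemer [SWZ] proved that it has a unique continuous solution $u$ when $\partial\Omega$ has positive mean curvature. Juutinen [Ju] showed that $u$ is then the uniform limit, as $p\to1$, of the solutions $u_p$ of

$$\operatorname{div}(|\nabla u_p|^{p-2}\nabla u_p)=0\ \text{ in }\Omega,\qquad u_p=f\ \text{ on }\partial\Omega.\tag{1.2}$$

This approximation is a basic tool of the subject. Mazón, Rossi and Segura de León [MRS] used it to derive the Euler–Lagrange equation of (1.1), in which $Du/|Du|$ is replaced by a divergence-free vector field and the pairing is that of Anzellotti [An]. In metric measure spaces it gives existence of solutions [KLLS]. The Euler–Lagrange characterisation in that setting is due to Górny and Mazón [GM], who obtained it from a Gauss–Green formula in Gigli's differential structure [Gi].

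These convergence results rest on compactness, and we know of no published rate. For the opposite limit $p\to\infty$, rates were obtained by Bungert [Bu]. Peres and Wang [PW] studied the boundary derivatives of $u_p$ as $p\to1$. The closest quantitative result we know comes from conductivity imaging, where (1.1) carries a weight [NTT]. Lopez and Moradifam [LM] proved $L^1$ stability with respect to the weight, with exponent $1/2$, in dimensions two and three and under nondegeneracy assumptions.

Write $\varepsilon=p-1$. Our main result, Theorem 4.2, states that on every smooth bounded domain with positive mean curvature

$$\|u_p-u\|_{L^\infty(\Omega)}\le C\,\|f\|_{C^{1,1}(\partial\Omega)}\sqrt\varepsilon .\tag{1.3}$$

The function $u$ may have critical points, flat regions and singular level sets. The order $\sqrt\varepsilon$ is attained in the disc by $f=\cos2\vartheta$. If $\Omega$ is a ball and $f$ only has a concave modulus of continuity $\omega$, Theorem 4.3 gives

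$$\|u_p-u\|_{L^\infty(\Omega)}\le C\,\omega\big(\sqrt\varepsilon\,\log^{3/2}(1/\varepsilon)\big),\tag{1.4}$$

and for every $\omega$ there is a datum with error at least $c\,\omega(\sqrt\varepsilon)$.

In nonsmooth spaces the answer changes. Let a convex domain carry a bounded measurable Riemannian metric and weight, and let $u$ be a Lipschitz function of least gradient. Theorem 3.3 gives

$$\|u_p-u\|_{L^\infty(\Omega)}\le C\,\|\nabla u\|_\infty\sqrt{\varepsilon\log(1/\varepsilon)},\tag{1.5}$$

and Theorem 5.3 shows that this order is attained. Some hypothesis on $u$ is needed here, since uniqueness can already fail for $C^{1,\alpha}$ weights [JMN].

The limit equation has no ellipticity across level sets. Moreover, its pointwise form does not distinguish minimal surfaces from minimising ones. We therefore work with the vector field of [MRS, GM]. We compare its flux with that of $|\nabla u_p|^{p-2}\nabla u_p$ across the boundary of $\{u_p>t\}\cap\{u<s\}$. This controls the angle between the two families of level sets. An isoperimetric inequality on the level sets of $u$ then allows an iteration of De Giorgi type [DG] in the two levels simultaneously.

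Two questions are left open. We do not know whether the logarithm in (1.4) is needed. For merely continuous data on domains other than balls, we obtain only the bound $C\omega(\varepsilon^{1/4})$.

The paper is organised as follows. Section 2 fixes the setting and proves the isoperimetric inequalities. Section 3 contains the iteration and the proof of (1.5). In Section 4 we construct strict supersolutions and prove (1.3) and (1.4). The lower bounds are in Section 5.

## 2. Preliminaries

### 2.1. Weights, metrics and solutions

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. Fix a measurable function $a$ and a measurable matrix field $G$ with

$$\Lambda^{-1}\le a\le\Lambda,\qquad |G|\le\Lambda,\qquad |G^{-1}|\le\Lambda .$$

Set $d\nu=a\,dx$ and $D\varphi=G\nabla\varphi$. Thus $|D\varphi|$ is the length of $d\varphi$ in the Riemannian metric $(G^TG)^{-1}$. The *Euclidean case* is $a=1$, $G=\mathrm{Id}$. The letter $C$ denotes constants depending only on $\Omega$ and $\Lambda$.

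**Definition 2.1.** Let $\delta\ge0$. A Lipschitz function $u$ is *$\delta$-calibrated* if there is a vector field $X$ with $|X|\le1$ and $X\cdot Du=|Du|$ a.e., such that

$$\int_\Omega X\cdot D\varphi\,d\nu=\delta\int_\Omega\varphi\,d\nu\qquad\text{for all }\varphi\in W^{1,1}_0(\Omega).\tag{2.1}$$

If $\delta=0$, we call $u$ *$1$-harmonic*.

By the Hahn–Banach theorem, $u$ is $1$-harmonic exactly when it minimises $\int|Dw|\,d\nu$ in $u+W^{1,1}_0(\Omega)$. In the Euclidean case these are the Lipschitz functions of least gradient [MRS].

**Definition 2.2.** Let $p\ge1$ and $0\le\eta\le1$. A function $v\in W^{1,p}(\Omega)$ is an *$\eta$-solution* if there is a vector field $\sigma$ with

$$|\sigma|\le(1+\eta)|Dv|^{p-1},\qquad\sigma\cdot Dv\ge|Dv|^p,$$

and $\int_\Omega\sigma\cdot D\varphi\,d\nu=0$ for all $\varphi\in W^{1,p}_0(\Omega)$. For $p=1$ we read $|Dv|^{p-1}=1$.

For $p>1$, the $0$-solutions are the $p$-harmonic functions. More generally, a minimiser of $\int|Dv|^p\,\tilde a\,dx$ with $a\le\tilde a\le(1+\eta)a$ is an $\eta$-solution.

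### 2.2. Isoperimetric inequalities on level sets

Let $u$ be $\delta$-calibrated. For a.e. $r$, the set $\Sigma_r=\Omega\cap\{u=r\}$ agrees up to an $\mathcal H^{N-1}$-null set with the reduced boundary of $\{u<r\}$ in $\Omega$, and its normal is $n=\nabla u/|\nabla u|$. Let $\mu_r$ be the measure $a|Gn|\,\mathcal H^{N-1}$ on $\Sigma_r$. The coarea formula reads

$$\int_\Omega g\,|Du|\,d\nu=\int_{\mathbb R}\int g\,d\mu_r\,dr .$$

In particular, a Lebesgue null set is $\mu_r$-null for a.e. $r$.

**Lemma 2.3.** *For a.e. $r$ we have $\mu_r(\Omega)\le b_0:=\Lambda^2\mathcal H^{N-1}(\partial\Omega)+\delta\nu(\Omega)$.*

*Proof.* The field $Z=aG^TX$ satisfies $|Z|\le\Lambda^2$ and $\operatorname{div}Z=-\delta a$. Apply the Gauss–Green formula [An] to $Z$ and $\beta(u)$, where $\beta:\mathbb R\to[0,1]$ is Lipschitz and nondecreasing. This gives $\int\beta'(r)\mu_r(\Omega)\,dr\le b_0$, and $\beta$ is arbitrary. $\square$

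Set $D^\perp\psi=D\psi-(X\cdot D\psi)X$ on $\{Du\neq0\}$, and $D^\perp\psi=0$ elsewhere.

**Definition 2.4.** We say that $u$ satisfies $(S_{\theta,\kappa})$ if, for all $s\in\mathbb R$ and $0\le\psi\in W^{1,1}_0(\Omega)$,

$$\int_{-\infty}^s\mu_r(\{\psi\ge1\})^\theta\,dr\le\kappa\int_{\{u<s\}}|D^\perp\psi|\,d\nu .$$

**Lemma 2.5.** *Suppose that $|\nabla u|\le L$.*

1. *If $\Omega$ is the unit ball and $\delta=0$, then $u$ satisfies $(S_{1-1/N,\,CL})$.*
2. *In the Euclidean case, the same holds for any $\Omega$, provided that $\delta\operatorname{diam}\Omega\le1/2$.*
3. *In the Euclidean unit ball, if $\delta=0$ and $|x\wedge\nabla u|\le1$, then $u$ satisfies $(S_{1,2})$.*

*Proof.* It suffices to consider $0\le\psi\in C_c^\infty(\Omega)$, with $\{\psi\ge1/2\}$ in place of $\{\psi\ge1\}$. The general case follows by approximation in $W^{1,1}$ and a.e., using Fatou's lemma twice.

Let $\nabla^\top\psi$ be the component of $\nabla\psi$ orthogonal to $n$. Then

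$$|\nabla^\top\psi|=\min_{\tau\in\mathbb R}|\nabla\psi-\tau\nabla u|\le\Lambda|D^\perp\psi| .$$

By the coarea formula, (1) and (2) follow if for a.e. $r$

$$\mu_r(\{\psi\ge1/2\})^{1-1/N}\le C\int_{\Sigma_r}|\nabla^\top\psi|\,d\mathcal H^{N-1}.\tag{2.2}$$

(1) For a.e. $\tau\in(0,1/2)$, the oriented surface $\Sigma_r\cap\{\psi>\tau\}$ is an integral current $T_\tau$ with compact support in $\Omega$. Writing $m_\tau=\mathbf M(\partial T_\tau)$, the slicing inequality [Fe, 4.2.1] gives

$$\int_0^{1/2}m_\tau\,d\tau\le\int_{\Sigma_r}|\nabla^\top\psi|\,d\mathcal H^{N-1}.$$

The cone construction fills $\partial T_\tau$ with mass at most $Cm_\tau$. For $N\ge3$, the Federer–Fleming inequality [Fe, 4.2.10] fills it with mass at most $Cm_\tau^{(N-1)/(N-2)}$. For $N=2$, the number $m_\tau$ is an integer. In all cases there is a filling $S_\tau$ with

$$\mathbf M(S_\tau)\le Cm_\tau^{N/(N-1)} .$$

After projection, we may assume that $S_\tau$ is supported in the convex hull of $\operatorname{supp}\psi$.

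The mollifications of $Z=aG^TX$ are divergence-free near this hull, so they have the same flux through $T_\tau$ and $S_\tau$. For a.e. $r$ they converge to $Z$ at $\mathcal H^{N-1}$-a.e. point of $\Sigma_r$, where $Z\cdot n=a|Gn|$. Hence $\mu_r(\{\psi>\tau\})\le\Lambda^2\mathbf M(S_\tau)$. Raising this to the power $1-1/N$ and integrating in $\tau$ gives (2.2).

(2) By (2.1), $u$ minimises $\int(|\nabla w|-\delta w)$ for its boundary values. By the coarea formula, its sublevel sets locally minimise $P(F)+\delta|F|$. Thus $\Sigma_r$ has generalised mean curvature at most $\delta$ in absolute value. For $x_0\in\Omega$, the first variation along $\psi(x)(x-x_0)$ gives

$$(N-1-\delta\operatorname{diam}\Omega)\int_{\Sigma_r}\psi\le\int_{\Sigma_r}|(x-x_0)^\top|\,|\nabla^\top\psi| .\tag{2.3}$$

For $N\ge3$, the Michael–Simon inequality ([MS], [Si, §18]) states that

$$\|\psi\|_{L^{(N-1)/(N-2)}(\Sigma_r)}\le C\int_{\Sigma_r}(|\nabla^\top\psi|+\delta\psi).$$

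For $N=2$, the set $\Sigma_r$ consists of segments or of circular arcs of radius $1/\delta$, all of which reach $\partial\Omega$. Hence $\sup_{\Sigma_r}\psi\le\int_{\Sigma_r}|\nabla^\top\psi|$. In both cases, interpolation with (2.3) bounds $\|\psi\|_{L^{N/(N-1)}(\Sigma_r)}$ by $C\int_{\Sigma_r}|\nabla^\top\psi|$. This implies (2.2).

(3) Use (2.3) with $x_0=0$, integrate in $r$, and note that $|x^\top||\nabla u|=|x\wedge\nabla u|\le1$. $\square$

## 3. A De Giorgi iteration for two functions

In this section $u$ is $\delta$-calibrated and $v\in u+W^{1,p}_0(\Omega)$ is an $\eta$-solution, with

$$0\le\varepsilon=p-1\le\frac1{4N}.$$

For $t\ge s$, define

$$E(t,s)=\{v>t\}\cap\{u<s\},\qquad \rho(t,s)=\Big(2\,\nu(E(t,s))\int_{E(t,s)}|Du||Dv|\,d\nu\Big)^{1/2}.$$

Given $h,b>0$, we say that $(t,s,h)$ *has size* $b$ if there is a Borel set $I\subset(s-h,s)$ with $|I|\ge h/2$ such that

$$\mu_r(\{v>t\})\le b\qquad\text{for all }r\in I.$$

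By Lemma 2.3, every triple has size $b_0$.

### 3.1. Comparison of the fluxes

**Lemma 3.1.** *Suppose that $u$ satisfies $(S_{\theta,\kappa})$, that $(t,s,h)$ has size $b$, and that $\rho\ge\rho(t,s)$. Set*

$$R=e+\frac{\rho}{hb},\qquad\lambda=\eta+\varepsilon\log R .$$

*Then:*

(a) $\delta\,\nu(E(t+h,s-h))\le6\lambda R^{2\varepsilon}b$;

(b) *$(t+h,s-h,h')$ has size $b'$ whenever $h'(b')^\theta\ge10\kappa\sqrt\lambda\,R^{2\varepsilon}b$;*

(c) $\nu(E(t+h,s-h))\le CR^{2\varepsilon}b$.

*Proof.* Define

$$\alpha(\tau)=\min\{1,(\tau-t)^+/h\},\qquad\beta(r)=\frac{|I\cap(r,\infty)|}{|I|},\qquad\varphi=\alpha(v)\beta(u).$$

Since $0\le\varphi\le(v-u)^+/h$, we have $\varphi\in W^{1,p}_0(\Omega)$. Consider the measures

$$dA=\alpha'(v)\beta(u)|Dv|\,d\nu,\qquad dB=\alpha(v)|\beta'(u)||Du|\,d\nu,$$

and denote their total masses by $A$ and $B$. Both are carried by $E=E(t,s)$. By the coarea formula, $B\le b$.

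Testing the equation for $v$ with $\varphi$ gives

$$\int|Dv|^\varepsilon\,dA\le(1+\eta)\int|Dv|^\varepsilon\,dB .$$

Since $\alpha'\le1/h$ and $|\beta'|\le2/h$, Hölder's inequality yields

$$A^p\le\Big(\frac{\nu(E)}h\Big)^{\varepsilon}\int|Dv|^\varepsilon dA,\qquad\int|Dv|^\varepsilon dB\le B^{1-\varepsilon}\Big(\frac2h\int_E|Du||Dv|\,d\nu\Big)^{\varepsilon}.$$

Therefore $A^p\le(1+\eta)B^{1-\varepsilon}(\rho/h)^{2\varepsilon}$. With $\gamma=2\varepsilon/p$, this gives

$$A\le(1+\eta)R^{2\varepsilon}B^{1-\gamma}b^\gamma .$$

We have $B^{1-\gamma}b^\gamma\le\min\{b,\,B+2\varepsilon b\}$ and $(1+\eta)R^{2\varepsilon}-1\le R^{2\varepsilon}(\eta+2\varepsilon\log R)$. As $\log R\ge1$, we conclude that

$$A\le2R^{2\varepsilon}b,\qquad A-B\le6\lambda R^{2\varepsilon}b.\tag{3.1}$$

Next, let $c=X\cdot Dv/|Dv|\in[-1,1]$, which is defined $dA$-a.e. Testing (2.1) with $\varphi$ gives $\int c\,dA-B=\delta\int\varphi\,d\nu$, that is,

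$$\int(1-c)\,dA+\delta\int_\Omega\varphi\,d\nu=A-B.\tag{3.2}$$

Since $\varphi=1$ on $E(t+h,s-h)$, part (a) follows from (3.1) and (3.2). Part (c) follows from the Poincaré inequality, because $\int|D\varphi|\,d\nu\le A+B$.

On $\{u<s-h\}$ we have $\varphi=\alpha(v)$, and so $|D^\perp\varphi|\le\sqrt{1-c^2}\,\alpha'(v)|Dv|$. By $(S_{\theta,\kappa})$, (3.2) and (3.1),

$$\int_{-\infty}^{s-h}\mu_r(\{v>t+h\})^\theta\,dr\le\kappa\int\sqrt{2(1-c)}\,dA\le\kappa\sqrt{2A(A-B)}\le5\kappa\sqrt\lambda\,R^{2\varepsilon}b .$$

Chebyshev's inequality now gives (b). $\square$

**Proposition 3.2.** *There is a constant $C_N$, depending only on $N$, with the following property. In the situation of Lemma 3.1, suppose that $\theta=1-1/N$ and*

$$h\ge C_N\,\kappa\,b^{1/N}\sqrt\lambda\,R^{2\varepsilon}.\tag{3.3}$$

*Then $E(t+2h,s-2h)$ is a null set.*

*Proof.* Let $Q=8^{2N}$, $h_k=2^{-k}h$ and $b^{(k)}=Q^{-k}b$. Starting from $(t_0,s_0)=(t,s)$, set $t_{k+1}=t_k+h_k$ and $s_{k+1}=s_k-h_k$. The sets $E(t_k,s_k)$ decrease, so the same $\rho$ is admissible at every step. The corresponding quantities in Lemma 3.1 satisfy

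$$R_k\le(2Q)^kR,\qquad\lambda_k\le(1+k\log2Q)\lambda .$$

Suppose that $(t_k,s_k,h_k)$ has size $b^{(k)}$. By Lemma 3.1(b), the next triple has size $b^{(k+1)}$ provided that

$$h\ge20Q\sqrt{1+k\log2Q}\,\big[2(2Q)^{2\varepsilon}Q^{-1/N}\big]^k\,\kappa\,b^{1/N}\sqrt\lambda\,R^{2\varepsilon}.$$

Since $2\varepsilon\le1/(2N)$, the bracket is at most $1/2$. So (3.3), with a suitable $C_N$, implies this condition for every $k$. By Lemma 3.1(c),

$$\nu(E(t+2h,s-2h))\le CR_k^{2\varepsilon}b^{(k)}\longrightarrow0.\qquad\square$$

We will use the following observation. If $E(s+K,s-K)$ is null for every $s\in\mathbb R$, then $v\le u+2K$ a.e.

### 3.2. Measurable metrics

**Theorem 3.3.** *Let $\Omega$ be a bi-Lipschitz image of a ball, for instance a bounded convex domain. Let $u$ be Lipschitz and $1$-harmonic, let $0\le\varepsilon=p-1\le1/(4N)$, and let $v\in u+W^{1,p}_0(\Omega)$ be an $\eta$-solution. Then*

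$$\|v-u\|_{L^\infty(\Omega)}\le C\,\|\nabla u\|_\infty\sqrt{\eta+\varepsilon\log(1/\varepsilon)},$$

*where the second summand is zero for $\varepsilon=0$.*

*Proof.* A bi-Lipschitz change of variables preserves the setting, with a different $\Lambda$. So we may assume that $\Omega$ is the unit ball, and by homogeneity that $|\nabla u|\le1$. By Lemma 2.5(1), $u$ satisfies $(S_{1-1/N,\,C})$. Testing the equation for $v$ with $v-u$ gives $\|Dv\|_{L^p(\nu)}\le2\|Du\|_{L^p(\nu)}$. Hence we may take $\rho=C$.

Let $h=C_1\sqrt{\eta+\varepsilon\log(1/\varepsilon)}$ with $C_1\ge1$. If $\eta=\varepsilon=0$, let $h>0$ be arbitrary. Every triple $(s,s,h)$ has size $b_0$. For $\varepsilon>0$ we have $h\ge\sqrt\varepsilon$ and hence $R\le C\varepsilon^{-1/2}$. In all cases,

$$R^{2\varepsilon}\le C,\qquad\lambda\le C\big(\eta+\varepsilon\log(1/\varepsilon)\big),$$

with $C$ independent of $C_1$. For large $C_1$, condition (3.3) holds and we obtain $v\le u+4h$. The same argument applies to $-u$ and $-v$. $\square$

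**Remark 3.4.** A topological assumption on $\Omega$ is necessary. On an annulus with $G=\mathrm{Id}$ and $a=|x|^{1-N}$, every radially increasing Lipschitz function is $1$-harmonic, with $X=x/|x|$. Many of these functions have the same boundary values. $\blacksquare$

## 4. The Euclidean least gradient problem

In this section we are in the Euclidean case, and $\Omega$ is a smooth bounded domain whose boundary has positive mean curvature. For $f\in C(\partial\Omega)$, let $u$ and $u_p$ be the continuous solutions of (1.1) and (1.2). By the comparison principle and [Ju], the maps $f\mapsto u_p$ and $f\mapsto u$ do not increase distances in the supremum norm. Moreover, $\|u_p-u\|_\infty\le\operatorname{osc}f$. It therefore suffices to prove the estimates below for small $\varepsilon$.

### 4.1. Strict supersolutions

The logarithm in Theorem 3.3 comes from the volume of $E(t,s)$, which enters through $\rho$. Lemma 3.1(a) controls this volume when $\delta>0$. We thus need $\delta$-calibrated functions close to $u$. The barriers in the next proof are classical, and (4.2) is a form of the Jacobi identity used in gradient estimates for graphs of constant mean curvature.

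**Proposition 4.1.** *There are $\delta_0\in(0,1/(4\operatorname{diam}\Omega)]$ and $L$, depending only on $\Omega$, such that the following holds for every smooth $f$ with $\|f\|_{C^2}\le1$. The functions $u$ and $u_p$, $1<p\le2$, are $L$-Lipschitz. For each $\delta\in(0,\delta_0]$ there is an $L$-Lipschitz, $\delta$-calibrated function $u^\delta$ with*

$$u^\delta=f\ \text{ on }\partial\Omega,\qquad u^\delta\le u+C\delta\ \text{ in }\Omega.$$

*Proof.* Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Choose $d_0$ and $\delta_0$ so that $d$ is smooth and $\Delta d\le-3\delta_0$ on $\{d\le d_0\}$. For $\tau\in(0,1]$ and $\delta\in[0,\delta_0]$, consider the problem

$$\operatorname{div}z=-\delta,\qquad z=\frac{\nabla U}W,\qquad W=\sqrt{\tau^2+|\nabla U|^2},\qquad U=f\ \text{ on }\partial\Omega.\tag{4.1}$$

This says that the graph of $U/\tau$ has constant mean curvature. Serrin's theorem ([Se], [GT, Chapter 16]) gives a unique solution $U\in C^\infty(\overline\Omega)$, because the sum of the principal curvatures of $\partial\Omega$ is at least $\delta$. By the implicit function theorem, $U$ depends smoothly on $\delta$.

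*Step 1: Lipschitz bounds.* Fix $x_0\in\Omega$. Comparison with constants and with vertical translates of $\tau\sqrt{4(\operatorname{diam}\Omega)^2-|x-x_0|^2}$ gives $|U|\le C$.

Let $F$ be a smooth extension of $f$ with $\|F\|_{C^2}\le C$, and set $w_\pm=F\pm Md$ on $\{d\le d_0\}$. Since $\nabla^2d\,\nabla d=0$, we have as $M\to\infty$

$$\operatorname{div}\frac{\nabla w_\pm}{\sqrt{\tau^2+|\nabla w_\pm|^2}}=\pm\Delta d+O(1/M),\qquad|\nabla w_\pm|^{2-p}\Delta_pw_\pm=\pm M\Delta d+O(1).$$

These expansions are uniform in $\tau\in(0,1]$ and $p\in(1,2]$. For large $M$, the functions $w_\pm$ are therefore barriers for both (4.1) and (1.2). It follows that $|U(x)-U(y)|\le L|x-y|$ whenever $y\in\partial\Omega$. Comparing $U$ with its translates extends this to all $x,y\in\overline\Omega$. The same argument applies to $u_p$.

*Step 2: dependence on $\delta$.* The linearisation of (4.1) is

$$\mathcal L\psi=\operatorname{div}\big(W^{-1}(\mathrm{Id}-z\otimes z)\nabla\psi\big).$$

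The function $\dot U=\partial_\delta U$ vanishes on $\partial\Omega$ and satisfies $\mathcal L\dot U=-1$. We have $\nabla W=(\nabla^2U)z$ and $\nabla z=W^{-1}(\mathrm{Id}-z\otimes z)\nabla^2U$. Hence, for smooth $\zeta$,

$$\mathcal L(\zeta W)=\operatorname{div}\big((\mathrm{Id}-z\otimes z)\nabla\zeta+\zeta\,(\nabla z)z\big).$$

Since $\operatorname{div}z=-\delta$ is constant, expanding gives

$$\mathcal L(\zeta W)=\Delta\zeta-\nabla^2\zeta(z,z)+\delta\,z\cdot\nabla\zeta+\zeta\operatorname{tr}\big((\nabla z)^2\big).\tag{4.2}$$

The trace is nonnegative, because $\nabla z$ is the product of a positive definite matrix and a symmetric one. For $\zeta=|x-x_0|^2$ we obtain

$$\mathcal L(\zeta W)\ge2(N-1)-2\delta\operatorname{diam}\Omega\ge1.$$

The maximum principle applied to $\dot U+\zeta W$ yields $\dot U\le(1+L)(\operatorname{diam}\Omega)^2$. Consequently $U\le U|_{\delta=0}+C\delta$, uniformly in $\tau$.

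*Step 3: the limit $\tau\to0$.* Along a subsequence, $U\to u^\delta$ uniformly and $z\to X$ weakly\*, and $X$ satisfies $|X|\le1$ and (2.1). Since $z\cdot\nabla U\ge|\nabla U|-\tau$,

$$\int_\Omega|\nabla u^\delta|\le\lim\int_\Omega z\cdot\nabla U=\lim\int_\Omega\big(z\cdot\nabla F+\delta(U-F)\big)=\int_\Omega X\cdot\nabla u^\delta .$$

Thus $u^\delta$ is $\delta$-calibrated. For $\delta=0$ the limit is a continuous solution of (1.1), so it equals $u$. Step 2 then gives $u^\delta\le u+C\delta$. $\square$

### 4.2. The optimal rate

**Theorem 4.2.** *Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain whose boundary has positive mean curvature. For all $f\in C^{1,1}(\partial\Omega)$ and $1<p\le3/2$,*

$$\|u_p-u\|_{L^\infty(\Omega)}\le C(\Omega)\,\|f\|_{C^{1,1}(\partial\Omega)}\sqrt{p-1}.$$

*Proof.* By approximation and homogeneity, we may assume that $f$ is smooth with $\|f\|_{C^2}\le1$. Let $\delta=\sqrt\varepsilon\le\delta_0$. We apply Section 3 with $u^\delta$ in place of $u$, with $v=u_p$ and with $\eta=0$. By Lemma 2.5(2), $u^\delta$ satisfies $(S_{1-1/N,\,C})$. Both functions are $L$-Lipschitz, so

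$$\rho(t,s)\le2L\,|E(t,s)|.$$

Fix $s\in\mathbb R$.

*Step 1: the volume.* Suppose that $|E(t',s')|\le y\delta$, where $1\le y\le2|\Omega|/\delta$. Apply Lemma 3.1(a) with $h=\delta/y$, $b=b_0$ and $\rho=2Ly\delta$. Then $R\le Cy^2\le C/\varepsilon$, so $R^{2\varepsilon}\le C$. Since $\varepsilon=\delta^2$, we get

$$|E(t'+\delta/y,\,s'-\delta/y)|\le C\delta\log(Cy^2).$$

There is $Y=Y(\Omega)\ge1$ such that the right-hand side is at most $y\delta/2$ whenever $y\ge Y$.

Let $k\ge0$ be the least integer with $2^kY\delta\ge|\Omega|$. Starting from $t'=s'=s$, apply the estimate successively with $y=2^kY,\,2^{k-1}Y,\dots,2Y$. The shifts $\delta/y$ add up to at most $\delta$. Hence

$$|E(s+\delta,s-\delta)|\le Y\delta .$$

*Step 2: the iteration.* Consider the triple $(s+\delta,s-\delta,h)$ with $h=C_1\delta$ and $C_1\ge1$. It has size $b_0$, and by Step 1 we may take $\rho=2LY\delta$. Now $R\le C$ and $\lambda\le C\varepsilon$, with $C$ independent of $C_1$. Thus (3.3) holds for large $C_1$. Since $s$ is arbitrary, Proposition 3.2 gives

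$$u_p\le u^\delta+(2+4C_1)\delta\le u+C\sqrt\varepsilon .$$

Replacing $f$ by $-f$ gives the lower bound. $\square$

### 4.3. Continuous boundary data

**Theorem 4.3.** *Suppose that $|f(x)-f(y)|\le\omega(|x-y|)$ on $\partial\Omega$, where $\omega$ is continuous, nondecreasing and concave with $\omega(0)=0$. Let $0<\varepsilon=p-1\le1/2$. Then $\|u_p-u\|_\infty\le C\omega(\varepsilon^{1/4})$. If $\Omega$ is the unit ball, then*

$$\|u_p-u\|_{L^\infty(\Omega)}\le C(N)\,\omega\big(\sqrt\varepsilon\,\log^{3/2}(1/\varepsilon)\big).$$

*Proof.* Subtract a constant so that $f$ vanishes somewhere. Extend $f$ to $\mathbb R^N$ with the same modulus, and mollify it at a scale $r\le1$. The resulting function $f_r$ satisfies

$$\|f-f_r\|_\infty\le\omega(r),\qquad\operatorname{Lip}f_r\le C\frac{\omega(r)}r,\qquad\|f_r\|_{C^2(\partial\Omega)}\le C\frac{\omega(r)}{r^2}.$$

The choice $r=\varepsilon^{1/4}$ and Theorem 4.2 give the first assertion.

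For the ball, take $r=\sqrt\varepsilon\log^{3/2}(1/\varepsilon)$ and divide $f_r$ by $C\omega(r)/r$. It then suffices to prove that $\|u_p-u\|_\infty\le Cr$ when $f$ is smooth, $\operatorname{Lip}f\le1$ and $\|f\|_{C^2}\le C\varepsilon^{-1/2}$.

By Proposition 4.1, $u$ and $u_p$ have Lipschitz constant at most $C\varepsilon^{-1/2}$. For every rotation $O$ we have

$$\|u\circ O-u\|_\infty\le\|f\circ O-f\|_\infty\le|O-\mathrm{Id}|,$$

and differentiation gives $|x\wedge\nabla u|\le1$. By Lemma 2.5, $u$ satisfies both $(S_{1,2})$ and $(S_{1-1/N,\,C\varepsilon^{-1/2}})$.

Take $\rho=C\varepsilon^{-1/2}$ and $h=C_1\sqrt{\varepsilon\log(1/\varepsilon)}$ with $C_1\ge1$. For every $b\ge\varepsilon^N$ we then have

$$R\le C\varepsilon^{-N-1},\qquad R^{2\varepsilon}\le C,\qquad\lambda\le C\varepsilon\log(1/\varepsilon).$$

If $C_1$ is large, Lemma 3.1(b) with $(S_{1,2})$ shows that $(t+h,s-h,h)$ has size $b/2$ whenever $(t,s,h)$ has size $b\ge\varepsilon^N$. Starting from $(s,s,h)$, after $k\le C\log(1/\varepsilon)$ steps we reach a triple of size $b\in[\varepsilon^N,2\varepsilon^N)$.

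For this triple $b^{1/N}\le2\varepsilon$. Hence (3.3) holds with $\kappa=C\varepsilon^{-1/2}$, after enlarging $C_1$. Proposition 3.2 gives $u_p\le u+2(k+2)h\le u+Cr$. The lower bound follows by symmetry. $\square$

## 5. Optimality of the rates

In the Euclidean case, the obstruction to faster convergence is a kink of $u$ along a flat level set. Write $x=(x_1,x')$.

**Lemma 5.1.** *Let $\ell=\sqrt{p-1}\le1/4$ and $Q=\{|x_1|<\ell/2,\ |x'|<1/2\}$. Suppose that $g\in C(\overline Q)$ satisfies $g(0)=0$ and $g\ge2m\,x_1^+$ for some $m>0$. Then every $v\in C(\overline Q)$ that is $p$-harmonic in $Q$ satisfies*

$$\|v-g\|_{L^\infty(Q)}\ge\frac{m\,\ell}{16(N-1)} .$$

*Proof.* Let

$$\psi=x_1+\frac{x_1^2}{2\ell}-\frac{\ell\,|x'|^2}{2(N-1)} .$$

Its gradient does not vanish in $Q$. We have $|\nabla\psi|^{2-p}\Delta_p\psi=\operatorname{tr}(P\nabla^2\psi)$ for a matrix $P$ with $\varepsilon\,\mathrm{Id}\le P\le\mathrm{Id}$. This trace is at least $\varepsilon/\ell-\ell=0$, so $\psi$ is $p$-subharmonic.

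On $\partial Q$ we have $2x_1^+-\psi\ge\ell/(8(N-1))$. With $M=\|v-g\|_\infty$, the comparison principle gives

$$M\ge v(0)\ge\frac{m\ell}{8(N-1)}-M.\qquad\square$$

**Example 5.2.** (1) In the unit disc, the solution of (1.1) for $f=x_1^2-x_2^2$ is the well-known function

$$u=(2x_1^2-1)^+-(2x_2^2-1)^+ .$$

Lemma 5.1, centred at $(1/\sqrt2,0)$ and with $m=1$, gives $\|u_p-u\|_\infty\ge\sqrt{p-1}/16$ for $p\le17/16$. So Theorem 4.2 is optimal even for analytic data.

(2) In the unit ball of $\mathbb R^N$, the function $u=\omega(x_1^+)$ has least gradient and has modulus of continuity $\omega$. By concavity, Lemma 5.1 applies with $m=\omega(\ell)/(2\ell)$. Hence

$$\|u_p-u\|_\infty\ge\frac{\omega(\sqrt{p-1})}{32(N-1)}.$$

(3) The term $\sqrt\eta$ in Theorem 3.3 is also optimal. Take $p=1$, $u=x_1$ and $v=u+\sqrt\eta\,\psi$, where $\psi\in C_c^\infty(\Omega)$ and $|\nabla\psi|\le1/2$. Then $v$ is an $\eta$-solution with $\sigma=(1+\eta)e_1$. $\blacksquare$

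For a Hölder continuous metric, geodesics may branch and meet again. The level sets of $u_p$ then lower the energy by spreading out between the branches, and this produces the logarithm.

**Theorem 5.3.** *For every $\alpha<1$ there are a $C^{0,\alpha}$ metric on a rectangle, with $a=1$, and a Lipschitz $1$-harmonic function $u$ with the following property. For some $c>0$ and all small $\varepsilon=p-1$, the $p$-harmonic function $u_p\in u+W^{1,p}_0(\Omega)$ satisfies*

$$\|u_p-u\|_{L^\infty(\Omega)}\ge c\sqrt{\varepsilon\log(1/\varepsilon)} .$$

*Proof.* In this proof the constants may depend on $\alpha$. Fix $k\ge2$ with $1-1/k\ge\alpha$. Let $\Omega=(-2,2)\times(-3,3)$, with coordinates $(x,y)$, and let $g(x)=((1-x^2)^+)^k$. Define

$$q(x,y)=g'(x)\max\{-1,\min\{1,y/g(x)\}\}\quad\text{for }|x|<1,$$

and $q=0$ otherwise. For $|x|<1$ we have $|q|\le C(1-|x|)^{k-1}$ and $|\nabla q|\le C/(1-|x|)$, so $q\in C^{0,1-1/k}$. Set

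$$D\varphi=(\varphi_x+q\varphi_y,\ \varphi_y),\qquad u=\operatorname{sgn}(y)\,(|y|-g(x))^+ .$$

Then $Du=(0,u_y)$ with $u_y\in\{0,1\}$. Hence $u$ is $1$-harmonic, with $X=(0,1)$.

The integral of $w_y$ is constant on $u+W^{1,p}_0(\Omega)$. Therefore $u_p$ minimises

$$\mathcal E(w)=\int_\Omega(|Dw|^p-w_y)$$

in this class. The integrand is at least $\Phi(w_y)$, where $\Phi(\xi)=|\xi|^p-\xi$.

*Lower bound for the energy.* Let $M=\|u_p-u\|_\infty$. By convexity,

$$\Phi(\xi)\ge\varepsilon(\xi-1),\qquad\Phi(\xi)\ge\Phi'(\varepsilon)\,\xi-\varepsilon^{1+p},$$

and $|\Phi'(\varepsilon)|\le\varepsilon\log(1/\varepsilon)$ for small $\varepsilon$. Use the first inequality on $\{|y|>g\}$, where $u_y=1$, and the second on $\{|y|<g\}$, where $u=0$. Integration along vertical lines gives

$$\mathcal E(u_p)\ge-CM\varepsilon\log(1/\varepsilon)-C\varepsilon^2.\tag{5.1}$$

*A competitor.* For $0<H<1/2$, let $\gamma(x)=g(x)+H(|x|-1)^+$. Let $w$ be odd in $y$ and equal to $u$ for $y\ge g+2H$. For $0\le y\le g+2H$, let $w$ be piecewise affine in $y$, with values $0$, $H$, $2H$ at $y=0$, $\gamma$, $g+2H$ respectively.

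Then $w=u$ on $\partial\Omega$, and $w$ is bounded and locally Lipschitz away from $(\pm1,0)$. Its derivatives satisfy:

- $w_x+qw_y=0$ for $|x|<1$;
- $|w_x|\le Hw_y$ for $|x|>1$, with $w_x=0$ if also $|y|>2H$;
- $w_y=H/\gamma$ on $\{|y|<\gamma\}$, and $1/2\le w_y\le1$ elsewhere.

If $k\varepsilon\le1/2$, it follows that $w\in u+W^{1,p}_0(\Omega)$. Since $\Phi\le0$ on $[0,1]$,

$$\mathcal E(w)\le2H\int_{-2}^2\big((H/\gamma)^\varepsilon-1\big)\,dx+CH^3 .$$

The interval $\{|x|>1\}$ contributes at most $C\varepsilon$ to the integral. If $\varepsilon\log(1/H)\le1$, the interval $\{|x|<1\}$ contributes at most

$$2(H^\varepsilon-1)+\int_{-1}^1(g^{-\varepsilon}-1)\,dx\le-\varepsilon\log(1/H)+C\varepsilon .$$

Therefore

$$\mathcal E(w)\le-2\varepsilon H\log(1/H)+C\varepsilon H+CH^3 .$$

Choose $H=c_1\sqrt{\varepsilon\log(1/\varepsilon)}$ with $c_1$ small. For small $\varepsilon$ we obtain

$$\mathcal E(u_p)\le\mathcal E(w)\le-\tfrac13\,\varepsilon H\log(1/\varepsilon).$$

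Together with (5.1), this gives $M\ge cH$. $\square$
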